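# Determination of the Full Far Infrared Magneto-Conductivity Tensor of Superconducting Thin Films without Extrapolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that eight power transmission readings at one frequency determine the complete complex in-plane conductivity tensor of an inductive thin film at that frequency. The readings use four incident polarizations and two reflectances of the back face of the substrate. No analyzer, phase measurement, extrapolation or symmetry of the film is required. The inversion is in closed form, eight is the smallest possible number of readings, and the error obeys an explicit, asymptotically sharp bound. For a single back face we give an exact matrix Kramers-Kronig inversion, and show that any gap in the data around zero frequency leaves the London weight and the dc Hall conductivity undetermined. The accuracy needed to resolve the 24 cm⁻¹ vortex resonance of YBa₂Cu₃O₇₋δ is estimated.

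---

The far infrared (FIR) conductivity of a type II superconductor in a magnetic field carries information on the pinning, damping and inertia of its vortices. Lihn *et al.* [1] obtained it for YBa₂Cu₃O₇₋δ (YBCO) by a Kramers-Kronig transformation (KKT) of circularly polarized transmission between 5 and 200 cm⁻¹. They found a London term and two oscillators of opposite chirality. Their analysis assumes that the film is isotropic in its plane and uses the single-pass transmission formula. It also needs the spectrum outside the measured band, and below 5 cm⁻¹ this was supplied by the two-oscillator model itself. Later measurements of circular dichroism [2] and Faraday rotation [3] have been interpreted by comparison with models of vortex dynamics.

Several methods relax some of these requirements. The magneto-optical KKT of Levallois *et al.* [4] dispenses with circular polarizers, and its variational form treats incoherent substrate reflections by fitting. It still assumes in-plane isotropy and needs a continuation outside the band. A KKT has also been developed for the reflectance of low-symmetry crystals [5]. For a scalar conductivity the KKT can be avoided by measuring both transmittance and reflectance [6]. Interferometers and time-domain polarimeters measure the phase directly [7,8], and generalized ellipsometry obtains tensors by analyzing the outgoing polarization [9]. To our knowledge it has not been shown that transmitted power alone determines an arbitrary complex tensor at a single frequency.

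In this letter we show that it does, provided the film is inductive. The missing phase is contained in the multiple reflections inside the substrate, and it survives averaging over the fringes. It is enough to compare two back faces, for example one with and one without an anti-reflection coating. Both coating and fringe averaging were used in Ref. [1], as ways of suppressing interference. Changing the surrounding medium to gain an equation is a familiar device for scalar optical constants [10]. For a tensor it leads to eight coupled quadratic equations, which we solve. We then establish what can and cannot be learned from one back face. The work is analytical, and no new data are reported.

As in Ref. [1], the film is treated as a sheet of thickness $d$ on a transparent isotropic substrate of real index $n$, at normal incidence. Its dimensionless admittance is the $2\times2$ matrix $Y=Z_0d\,\sigma$, where $Z_0$ is the impedance of free space and fields vary as $e^{-i\omega t}$. For a matrix $A$ we write $\mathrm{Re}\,A=(A+A^\dagger)/2$ and $\mathrm{Im}\,A=(A-A^\dagger)/2i$. Matrix inequalities refer to quadratic forms, and $\|\cdot\|$ is the operator norm. The film is *passive* if $\mathrm{Re}\,Y\ge0$ and *inductive* if $\mathrm{Im}\,Y>0$. The back face is isotropic, with known power reflectance $0\le R<1$ and transmittance $\tau>0$.

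The amplitudes for transmission through the film, and for reflection from it inside the substrate, are

$$t=2(Y+n+1)^{-1},\qquad r=(n-1-Y)(Y+n+1)^{-1}. \tag{1}$$

These matrices commute, and passivity gives $\|r\|<1$. An incident unit Jones vector $a$ produces the field $\sum_{m\ge0}(\sqrt R\,e^{i\varphi}r)^m\,ta$ at the back face, where $\varphi$ is the round-trip phase. We average uniformly over $\varphi$. This describes a wedged substrate, or a resolution that covers several fringes over which $Y$ is constant. The total transmitted power is then $a^\dagger Ta$, with

$$T=n\tau\sum_{m\ge0}R^m\,t^\dagger (r^\dagger)^m r^m\,t. \tag{2}$$

The Hermitian matrix $T$ is fixed by four readings, taken with $x$, $y$, $45^\circ$ and one circular polarization.

Because $r$ and $t$ commute, Eq. (2) gives $T-R\,r^\dagger Tr=n\tau\,t^\dagger t$. Multiplying by $Y+n+1$ on the right and by its adjoint on the left, we find

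$$(Y+1+n)^\dagger T(Y+1+n)-R\,(Y+1-n)^\dagger T(Y+1-n)=4n\tau .$$

We divide by $4n\tau$ and complete the square. The result is the exact identity

$$W^\dagger GW=1+b^2G\equiv Q,\qquad W=Y+c, \tag{3}$$

in which

$$G=\frac{1-R}{4n\tau}\,T,\qquad c=1+n\,\frac{1+R}{1-R},\qquad b=\frac{2n\sqrt R}{1-R}. \tag{4}$$

Thus $G$ and $Q$ are measured positive definite matrices, and $c^2-b^2=n^2+2c-1>0$. A coated face has $c=n+1$ and $b=0$, which is the case described by the transmission formula of Ref. [1]. A bare face has $c=(n^2+3)/2$ and $b=(n^2-1)/2$.

We need one consequence of Eq. (3). Passivity gives $\|W^{-1}\|\le1/c$, and $b<c$, so the equation can be iterated to the convergent series

$$G=\sum_{m\ge0}b^{2m}\,(W^{-m-1})^\dagger\,W^{-m-1}.$$

Every power of $W$ commutes with $Y$. Therefore, if $\mathrm{Im}\,Y\ge\mu>0$,

$$\mathrm{Im}\,(GY)=\sum_{m\ge0}b^{2m}\,(W^{-m-1})^\dagger(\mathrm{Im}\,Y)\,W^{-m-1}\ \ge\ \frac{\mu}{\|W\|^2}. \tag{5}$$

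This holds even though $G$ and $Y$ do not commute in general.

Now let the same film be measured with two reflectances $R_1<R_2$. We label the corresponding quantities by $j=1,2$ and put $\delta=c_2-c_1>0$. From the data we form the Hermitian $4\times4$ matrices

$$H_j=\begin{pmatrix}Q_j-c_j^2G_j&-c_jG_j\\-c_jG_j&-G_j\end{pmatrix}. \tag{6}$$

The quadratic form of $H_j$ on a vector $(u,v)$ is $u^\dagger Q_ju-(v+c_ju)^\dagger G_j(v+c_ju)$, so $H_j$ is invertible. Let $L=H_1^{-1}H_2$. Our main result is the following.

*For every passive inductive film, $L$ has two eigenvalues $\lambda_1,\lambda_2$ in the open upper half plane, counted with multiplicity, and the matrix $(L-\lambda_1)(L-\lambda_2)$ has rank two. Take any two independent columns of this matrix, and let $A$ and $B$ be their upper and lower $2\times2$ blocks. Then $A$ is invertible and*

$$Z_0d\,\sigma=BA^{-1}. \tag{7}$$

*In particular, no two passive inductive films with different admittances give the same eight readings.*

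To prove this, let $\Phi$ be the $4\times2$ matrix with upper block $1$ and lower block $Y$. The lower block of $H_j\Phi$ is $-G_jW_j$. The upper block is $Q_j-c_jG_jW_j$, which equals $Y^\dagger G_jW_j$ by Eq. (3). Hence

$$H_j\Phi=\begin{pmatrix}Y^\dagger\\-1\end{pmatrix}G_jW_j . \tag{8}$$

The first factor is the same for both back faces. It follows that

$$H_2\Phi=H_1\Phi\Lambda,\qquad \Lambda=(G_1W_1)^{-1}G_2W_2 , \tag{9}$$

so the range of $\Phi$ is invariant under $L$. Using Eq. (3) and $W_1=W_2-\delta$, we have

$$Q_1\Lambda=W_1^\dagger G_2W_2=Q_2-\delta\,G_2W_2 .$$

Since $Q_2$ and $G_2$ are Hermitian, Eq. (5) gives

$$\mathrm{Im}\,(Q_1\Lambda)=-\delta\,\mathrm{Im}\,(G_2Y)\le-\frac{\delta\mu}{\|W_2\|^2}<0 . \tag{10}$$

If $\Lambda u=\lambda u$ with $u\neq0$, then $u^\dagger Q_1\Lambda u=\lambda\,u^\dagger Q_1u$, and so $\mathrm{Im}\,\lambda<0$. This accounts for two eigenvalues of $L$. The quartic $\det(H_2-\lambda H_1)$ has real coefficients, so the other two are their complex conjugates, $\lambda_1$ and $\lambda_2$.

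Thus $\mathbb C^4$ is the direct sum of two spectral subspaces of $L$, each of dimension two, and the one belonging to the lower half plane is the range of $\Phi$. The matrix $(L-\lambda_1)(L-\lambda_2)$ is invertible on this subspace. It vanishes on the other by the Cayley-Hamilton theorem. Its range is therefore that of $\Phi$, and any two independent columns have the form $\Phi A$ with $A$ invertible. Then $B=YA$, which proves Eq. (7). Reading a solution from an invariant subspace is the standard technique for algebraic Riccati equations [11]. Here Eq. (10) is what singles out the physical solution.

Neither the number of readings nor the sign condition can be dispensed with. The passive inductive matrices contain an open subset of $\mathbb R^8$. By invariance of domain, no continuous map of such a set into $\mathbb R^7$ is one-to-one, so eight readings are necessary. The same theorem shows that, when $\mathrm{Re}\,Y>0$, all sufficiently nearby data also come from a passive inductive film, so Eq. (7) applies to them. Some sign condition is necessary because the scalar admittances $y$ and $y^*$ give identical data for every $R$. The one used here holds at low frequencies for any superconductor with a positive definite London tensor and a bounded regular part.

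For an isotropic film all the matrices are diagonal in the circular basis. In either mode Eq. (3) reads $1/g_j=|y|^2+2c_j(1+\mathrm{Re}\,y)+n^2-1$, where $y$ and $g_j$ are the eigenvalues of $Y$ and $G_j$. The inversion becomes

$$\mathrm{Re}\,y=\frac{1}{2\delta}\Big(\frac1{g_2}-\frac1{g_1}\Big)-1,\qquad
\mathrm{Im}\,y=\Big[\frac1{g_1}+b_1^2-(c_1+\mathrm{Re}\,y)^2\Big]^{1/2}. \tag{11}$$

The effect of photometric error can be bounded for the general tensor without linearizing. We take the first face to be coated, $R_1=0$, and use primes for a second film.

*Let $Y$ and $Y'$ be passive, with $\mathrm{Im}\,Y,\ \mathrm{Im}\,Y'\ge\mu>0$ and $\|W_2\|,\|W_2'\|\le w$. Suppose that, for both faces and every polarization, their transmitted powers differ by at most $\epsilon$ times their geometric mean. Then*

$$\|Y-Y'\|\le\Big(1+\frac32\beta\Big)\frac{w^3}{\delta\mu}\,\epsilon,\qquad \beta=b_2^2\max(\|G_2\|,\|G_2'\|). \tag{12}$$

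For the proof put $\Delta_j=G_j'-G_j$ and $K_j=G_j^{-1/2}G_j'G_j^{-1/2}$. Apply the hypothesis to the polarizations along $G_j^{-1/2}u$, with $u$ an eigenvector of $K_j$. This shows that every eigenvalue $k$ of $K_j$ obeys $(k-1)^2/k\le\epsilon^2$, which is equivalent to $\|G_j^{-1/2}\Delta_jG_j'^{-1/2}\|\le\epsilon$. Define

$$E_j=\Phi^\dagger(H_j'-H_j)\Phi'=b_j^2\Delta_j-W_j^\dagger\Delta_jW_j' .$$

By Eq. (3), $\|G_j^{1/2}W_j\|^2=\|Q_j\|$. Here $Q_1=1$ and $\|Q_2\|\le1+\beta$, and likewise for the primed film. Hence

$$\|E_1\|\le\epsilon,\qquad \|E_2\|\le(1+2\beta)\epsilon .$$

Next let $X=\Phi^\dagger H_1\Phi'$, which by Eq. (8) equals $W_1^{-1}(Y-Y')$. Equation (9) for the two films gives $\Phi^\dagger H_2\Phi'=\Lambda^\dagger X$ and $\Phi^\dagger H_2'\Phi'=(X+E_1)\Lambda'$. Subtracting,

$$X\Lambda'-\Lambda^\dagger X=E_2-E_1\Lambda' . \tag{13}$$

Passivity gives $W_2'^\dagger W_2'\ge W_1'^\dagger W_1'$, so $\|W_1'W_2'^{-1}\|\le1$. Since $\Lambda'=(W_1'W_2'^{-1})^\dagger Q_2'$, we have $\|\Lambda'\|\le1+\beta$. The right side of Eq. (13) therefore has norm at most $(2+3\beta)\epsilon$.

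For the left side, choose unit vectors with $Xv=\|X\|u$ and $X^\dagger u=\|X\|v$. Then

$$u^\dagger(X\Lambda'-\Lambda^\dagger X)v=\|X\|\,(v^\dagger\Lambda'v-u^\dagger\Lambda^\dagger u).$$

By Eq. (10) the imaginary part of the bracket is at most $-2\delta\mu/w^2$. Thus $\|X\|\le(2+3\beta)\epsilon w^2/(2\delta\mu)$. Since $\|W_1\|\le w$, Eq. (12) follows.

The bound is sharp in the strongly screening limit. Take a scalar admittance $y=1+i\mu$, and multiply $g_1$ by $e^{\eta}$ and $g_2$ by $e^{-\eta}$. To first order in $\eta>0$ we have $\epsilon=\eta$, and by Eq. (11) $\mathrm{Re}\,y$ changes by

$$\frac{\epsilon}{2\delta}\Big(\frac1{g_1}+\frac1{g_2}\Big). \tag{14}$$

As $\mu\to\infty$, this expression and the right side of Eq. (12) are both asymptotic to $\epsilon\mu^2/\delta$.

When only one back face is available, the phase must come from causality. Equation (3) then yields a KKT that is exact for any anisotropy and any $R$, and that does not need the inductive condition. We assume that $Y(z)$ is analytic with $\mathrm{Re}\,Y\ge0$ for $\mathrm{Im}\,z>0$, and that $Y(i\xi)\to0$ as $\xi\to\infty$. Reality of the fields gives $G(-\omega)=G(\omega)^{\mathsf T}$. This is the tensor form of the rule used in Ref. [1] to place the two circular modes on one frequency axis.

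We use the factorization theorem of Wiener and Masani [12]. It states that if $S(\omega)$ is a bounded positive definite matrix function with $\int\ln\det S\,d\omega/(1+\omega^2)>-\infty$, then $S=P^\dagger P$ almost everywhere, where $P$ is bounded and analytic in the upper half plane and $\det P$ is outer (minimum phase). We call $P$ an outer factor of $S$. Algorithms for computing it are known [13].

*Let $P$ be any outer factor of $G$, and $F$ any outer factor of $1+b^2G$. Then*

$$Y(z)=P(z)^{-1}UF(z)-c,\qquad U=c\lim_{\xi\to\infty}P(i\xi)F(i\xi)^{-1}. \tag{15}$$

Both factors exist. Indeed $G$ is bounded, and $\det G\ge|\det W^{-1}|^2$, where $\det W^{-1}$ is a nonzero bounded analytic function and so has a convergent logarithmic integral.

The proof of Eq. (15) needs two standard facts [14]. An analytic function with positive real part is outer. A function of the Smirnov class (a bounded analytic function divided by a bounded outer one) is bounded by the essential supremum of its boundary modulus.

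The two eigenvalues of $W(z)$ lie in the right half plane, so $\exp(-\tfrac12\mathrm{tr}\ln W)$ has positive real part. Its square, $\det W^{-1}$, is therefore outer. By Cramer's rule the entries of $W$, $P^{-1}$ and $F^{-1}$ are in the Smirnov class, and so are those of $U(z)=PWF^{-1}$ and its inverse. Equation (3) says that $U$ is unitary on the real axis. Hence $U(z)$ and $U(z)^{-1}$ are both contractions, and $U(z)$ is unitary throughout the half plane. Both $U$ and $U^\dagger=U^{-1}$ are then analytic, so $U$ is constant. Finally, $P$ is bounded and $\|F^{-1}\|\le1$, so $U-cPF^{-1}=PYF^{-1}$ tends to zero along the imaginary axis. This proves Eq. (15).

For an isotropic film we write $y(\omega)=y^+(\omega)$ and $y(-\omega)=y^-(\omega)^*$ for $\omega>0$. Equation (3) becomes $|y+c|^2=b^2+1/g$. The KKT of fringe-averaged data should therefore be applied to $b^2+1/g$, and not to the inverse transmission.

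The sum rule of Ref. [1] is modified in the same way. Consider a London term plus one or more Lorentzians,

$$y(\omega)=\frac{iD}{\omega}+y_r(\omega),\qquad y_r(\omega)=\sum_{k=1}^{M}\frac{D_k}{\Gamma_k-i(\omega-\omega_k)}, \tag{16}$$

with $D,D_k,\Gamma_k>0$. The function $\ln(y+c)-\ln(iD/\omega+c)$ is analytic in the upper half plane. It is $O(\omega)$ at zero and $O(1/\omega)$ at infinity, so its integral against $d\omega/\omega$ along the real axis vanishes. Taking the real part,

$$\int_0^\infty\ln\frac{b^2+1/g^+(\omega)}{b^2+1/g^-(\omega)}\,\frac{d\omega}{\omega}=0 . \tag{17}$$

For $b=0$ this is the rule that guided the extrapolation in Ref. [1]. It was noted there that the chosen extrapolation would make $\sigma_{xy}(0)$ vanish. Finite-band dispersion relations are known to leave some freedom [15]. In the present problem the freedom includes the London weight $D$ and the dc Hall admittance $h=Z_0d\,\sigma_{xy}(0)=\mathrm{Im}\,y_r(0)$, even when Eq. (17) is imposed.

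*Fix one back face, a film of the form (16), and any $\omega_{\min}>0$. Every pair of values in a neighborhood of $(D,h)$ belongs to a causal, passive, isotropic film that satisfies Eq. (17) and has exactly the same transmission, in both modes, at all frequencies above $\omega_{\min}$.*

To construct these films, take $|p|,|q|\le1$. Choose a smooth real function $\rho$, supported inside $(-\omega_{\min},\omega_{\min})$ and linear in $(p,q)$, such that

$$\rho(0)=p,\qquad\rho'(0)=q,\qquad \mathrm P\!\!\int\rho(x)\,\frac{dx}{x}=0 .$$

The last condition is met by adding a bump away from zero. For real $s$ define

$$\psi(z)=\frac1{i\pi}\int\frac{\rho(x)\,dx}{x-z},\qquad y_s=e^{s\psi}(y+c)-c . \tag{18}$$

The function $\psi$ is smooth up to the real axis, where $\mathrm{Re}\,\psi=\rho$. It is $O(1/z)$ at infinity, and $\psi(0)=p$. Thus $|y_s+c|=|y+c|$ for $|\omega|\ge\omega_{\min}$, and the transmission there is unchanged. The integral in Eq. (17) changes by $2s\,\mathrm P\!\int\rho\,dx/x=0$. Expansion about $\omega=0$ gives

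$$D_s=De^{sp},\qquad h_s=e^{sp}(h+sDq). \tag{19}$$

It remains to check passivity. The regular part $y_s-iD_s/z$ differs from $y_r$ by

$$iD\,\frac{e^{s\psi}-e^{sp}}{z}+(e^{s\psi}-1)(y_r+c),$$

which is uniformly $O(s)$ in the closed half plane. For real $|\omega|\ge\omega_{\min}$ we have $\psi=i\theta$, with $\theta$ real and $O(1/\omega)$. There

$$\mathrm{Re}\,(y_s-y)=(\cos s\theta-1)\,\mathrm{Re}\,(y+c)-\sin s\theta\ \mathrm{Im}\,y=O(s/\omega^2).$$

Together these give $|\mathrm{Re}\,(y_s-y)|\le C|s|/(1+\omega^2)$ for real $\omega\ne0$, uniformly in $p$ and $q$. On the other hand $\mathrm{Re}\,y\ge C'/(1+\omega^2)$ with $C'>0$. For a small fixed $s>0$, the bounded regular part of $y_s$ therefore has nonnegative real part on the axis, and hence in the half plane. The London term also has positive real part there, so $y_s$ is passive. As $p$ and $q$ vary, Eq. (19) covers a neighborhood of $(D,h)$, as claimed.

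Exact vanishing of $\sigma_{xy}(0)$ therefore cannot be established from such data and the sum rule without a further assumption. The construction also rotates $y+c$ by the angle $s\theta(\omega)$ inside the measured band. By Eq. (7), a second back face removes that ambiguity wherever the film is inductive.

To estimate the accuracy required in practice we use the published parameters for YBCO at 9 T [1]. The thickness of 400 Å, the penetration depth of 1850 Å and the zero-field condensate fraction of 0.61 give

$$(D,D_1,D_2)\approx(0.36,\ 0.14,\ 0.11)\times3050\ \mathrm{cm}^{-1}$$

in Eq. (16). The oscillators have $(\omega_1,\Gamma_1)=(3.15,10)$ cm⁻¹ and $(\omega_2,\Gamma_2)=(-24,17)$ cm⁻¹.

This spectrum is inductive at every positive frequency. In each mode at most one oscillator contributes negatively to $\mathrm{Im}\,y^\pm$, and only below 24 cm⁻¹. The size of that contribution is at most $D_k/2\Gamma_k<22$, while the London term there exceeds 45. A Drude background only increases $\mathrm{Im}\,y^\pm$.

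At 24 cm⁻¹ the three terms give $y^+\approx10+69i$ and $y^-\approx25+60i$. The resonance thus appears as a difference of about 15 in $\mathrm{Re}\,y$. Coated and bare silicon ($n=3.42$) have $\delta=(n-1)^2/2\approx2.93$. By Eq. (14), a relative error $\epsilon$ in each reading produces a first-order error of at most $1.7\times10^3\,\epsilon$ in either $\mathrm{Re}\,y^\pm$. Photometry at the $10^{-3}$ level would therefore resolve the chiral absorption with no line-shape model.

This accuracy is demanding, and the coefficient grows to about $2\times10^4$ at 5 cm⁻¹. A more reflective back face relaxes the requirement at the cost of signal. For $R_2=0.9$ one has $\delta\approx62$, and the coefficient at 24 cm⁻¹ falls to about $10^2$. These estimates omit the metallic background. Like Eq. (12), they also exclude errors in $n$, $R$ and $\tau$ and corrections to the sheet approximation.

The determination of the magneto-conductivity from transmitted power thus needs neither in-plane isotropy nor knowledge of the spectrum at other frequencies. In particular it extends to untwinned or strained films, in which linear birefringence and the Hall effect are both present and the circular modes are not eigenmodes. We have not reanalyzed the data of Ref. [1], and these results neither confirm nor refute its three-term conductivity. They allow that form to be tested at each frequency by a measurement that does not assume it.

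---

**References**

[1] H.-T. S. Lihn *et al.*, "Measurement of the far infrared magneto-conductivity tensor of superconducting YBa₂Cu₃O₇₋δ thin films," Phys. Rev. Lett. **76**, 3810 (1996).

[2] R. Tesař, M. Šindler, C. Kadlec, P. Lipavský, L. Skrbek, and J. Koláček, Sci. Rep. **11**, 21708 (2021).

[3] T. Rõõm *et al.*, arXiv:2606.03637 (2026).

[4] J. Levallois, I. O. Nedoliuk, I. Crassee, and A. B. Kuzmenko, Rev. Sci. Instrum. **86**, 033906 (2015).

[5] A. B. Kuz'menko, E. A. Tishchenko, and A. S. Krechetov, Opt. Spectrosc. **84**, 402 (1998).

[6] L. H. Palmer and M. Tinkham, Phys. Rev. **165**, 588 (1968); see also Y. Li and T. F. Heinz, 2D Mater. **5**, 025021 (2018).

[7] U. S. Pracht *et al.*, IEEE Trans. Terahertz Sci. Technol. **3**, 269 (2013); arXiv:1302.6155.

[8] C. M. Morris *et al.*, Opt. Express **20**, 12303 (2012).

[9] G. E. Jellison *et al.*, Phys. Rev. B **84**, 195439 (2011); A. Mock, R. Korlacki, S. Knight, and M. Schubert, Phys. Rev. B **95**, 165202 (2017).

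[10] R. M. A. Azzam, J. Opt. Soc. Am. A **6**, 1213 (1989).

[11] P. Lancaster and L. Rodman, *Algebraic Riccati Equations* (Oxford University Press, 1995).

[12] N. Wiener and P. Masani, Acta Math. **98**, 111 (1957); H. Helson and D. Lowdenslager, Acta Math. **99**, 165 (1958). The half-plane form follows from the form on the circle by conformal mapping.

[13] G. T. Wilson, SIAM J. Appl. Math. **23**, 420 (1972).

[14] J. B. Garnett, *Bounded Analytic Functions* (Academic Press, 1981), Chap. II.

[15] G. W. Milton, D. J. Eyre, and J. V. Mantese, Phys. Rev. Lett. **79**, 3062 (1997).
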